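\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\chz}{c_{\mathrm{HZ}}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Hamtilde}{\widetilde{\mathrm{Ham}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[A short proof of uniqueness of continuous Hamiltonians]{A linear spectral estimate and a short proof of uniqueness of continuous Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Humili\`ere, Leclercq and Seyfaddini on closed rational symplectic manifolds: if the spectral distance between two sequences of Hamiltonian flows tends to zero, and the Hamiltonians converge uniformly on an open set, then on that set the two limits differ by a function of time. The proof rests on one estimate. When a Hamiltonian of small spectral norm is constant on an open set, its spectral invariant equals that constant, modulo the periods of the symplectic form, up to an error bounded by the spectral norm itself. No symplectic capacity is needed.
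\end{abstract}

\maketitle

\section{Introduction and results}

Throughout, $(M,\omega)$ is a closed, connected symplectic manifold. Except in Remark~\ref{rem:global}, we assume that it is rational, meaning that $\omega(\pi_2(M))=\Omega\Z$ for some $\Omega\geq 0$.

By a Hamiltonian we mean a smooth function $H$ on $[0,1]\times M$ or on $\R\times M$, not necessarily periodic in time. Its vector field is given by $dH_t=\omega(\,\cdot\,,X_H^t)$; the opposite sign convention amounts to replacing $\omega$ by $-\omega$. We write $\phi_H^t$ for its flow, and $\tilde\phi_H^t$ for the lift of the flow to the universal cover $\Hamtilde(M,\omega)$ which starts at the identity.

Floer theory attaches to $H$ a real number $c(H)$, the spectral invariant of the unit of quantum cohomology. If $\bar H$ generates the inverse flow, the quantity
$$\gamma(H)=c(H)+c(\bar H)$$
defines the spectral pseudo-norm on $\Hamtilde(M,\omega)$, and hence a pseudo-distance, also written $\gamma$. These notions are due to Viterbo \cite{viterbo1}, Schwarz \cite{schwarz} and Oh \cite{oh1}. We recall them in Section~\ref{sec:review}.

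A basic question of $C^0$--symplectic topology is whether a limit of Hamiltonian flows determines the limit of the generating functions. For the $C^0$--limits of flows considered by Oh and M\"uller \cite{oh-muller}, it was answered positively by Viterbo \cite{viterbo2} and by Buhovsky and Seyfaddini \cite{BS}. For limits in the spectral distance, which underlie the completions introduced by Humili\`ere \cite{humiliere}, the answer is the main result of \cite{HLS}. The purpose of this note is to give a short proof of that result.

\begin{theo}[Humili\`ere--Leclercq--Seyfaddini {\cite[Theorem 2]{HLS}}]\label{theo:main}
Suppose that $(M,\omega)$ is rational. Consider a non-empty open set $U\subset M$, a non-empty open interval $I\subset\R$, and smooth Hamiltonians $H_k$, $H_k'$ $(k\geq 1)$ with the following properties:
\begin{itemize}
\item[(i)] $\gamma(\tilde\phi_{H_k}^t,\tilde\phi_{H_k'}^t)\to 0$ for each $t\in I$;
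\item[(ii)] $H_k\to H$ and $H_k'\to H'$ uniformly on $I\times U$, where $H$ and $H'$ are continuous.
\end{itemize}
Then, for each $t\in I$, the function $H_t-H_t'$ is constant on $U$.
\end{theo}

Note that $U$ need not be connected, and that the convergence in (i) need not be uniform in $t$. Since Hofer's distance dominates $\gamma$, it may be used in (i) instead. In \cite{HLS}, the theorem is applied to recover the uniqueness of generators for $C^0$--limits of flows and to prove a $C^0$--rigidity property of the Poisson bracket.

\subsection*{The key estimate}

We deduce Theorem~\ref{theo:main} directly from the following statement.

\begin{theo}\label{theo:estimate}
Suppose that $(M,\omega)$ is rational. For every non-empty open set $V\subset M$ there is a number $\kappa(V)>0$ with the following property. If a Hamiltonian $K$ equals a constant $C$ on $[0,1]\times V$, and if $\gamma(K)<\kappa(V)$, then
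$$c(K)-C\ \in\ [0,\gamma(K)]+\Omega\Z .$$
\end{theo}

The number $c(K)$ does not refer to $V$. So if $K$ is constant on each of two open sets and $\gamma(K)$ is small, the two constants agree modulo $\Omega$ up to an error $\gamma(K)$. Over a short time $\tau$, the Hamiltonians of Theorem~\ref{theo:main} can be made constant near two given points at a cost $O(\eps\tau)$, where $\eps$ bounds their local oscillation. Dividing by $\tau$ and letting $\eps\to0$ gives Theorem~\ref{theo:main}.

\subsection*{Comparison with earlier work}

Theorem~\ref{theo:estimate} sharpens the energy-capacity-type inequality \cite[Theorem 7]{HLS}, in which the error term is the Hofer--Zehnder capacity of $V$; see Remark~\ref{rem:capacity}. An error of that size must be balanced against the Hamiltonians: the difference to be detected has to exceed the capacity, while the cost of the cut-off has to stay below it. The proof in \cite{HLS} therefore treats both $c(K)$ and $c(\bar K)$ and matches the multiples of $\Omega$ that occur. It then derives an inequality for two open sets (Corollary~12 there) and a version for functions of controlled oscillation (Lemma~13). Finally it adjusts a radius, a time interval and a scaling factor so that the difference of the rescaled Hamiltonians lies between the capacity of a ball and $4/3$ of that capacity. The Lagrangian analogue in \cite[Lemma 6]{HLS2} has a short proof in the exact setting, but it too requires the constants to exceed the capacities.

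Here the error is linear in $\gamma(K)$, and the size of $V$ enters only as a threshold. The intermediate statements and the balancing disappear, since it is enough to take the time interval short.

Several ingredients are borrowed. Adding a bump function to $K$ on $V$, cutting off, and rescaling time all come from \cite{HLS}, and the rescaling appears earlier in \cite{BS}. The principle that a spectral invariant cannot move inside a set of measure zero is the one behind the usual proofs of the energy-capacity inequality \cite{viterbo1,schwarz,FGS,usher}. What we change is the use of the bump. We lower its height to $\gamma(K)$ rather than raising it to the capacity. We also apply the intermediate value theorem to the whole deformation, which replaces the analysis of a first exit time and of limits of critical points in \cite{HLS}.

\section{A reminder on spectral invariants}\label{sec:review}

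Let $H$ be a Hamiltonian, considered on $[0,1]\times M$. If $z(t)=\phi_H^t(x)$ is an orbit with $z(1)=z(0)$ which bounds a disc $u\colon D^2\to M$, the action of $(z,u)$ is
$$\int_0^1H(t,z(t))\,dt-\int_{D^2}u^*\omega .$$
The set of all these actions is the spectrum $\Spec(H)$. As usual, $c(H)$ is defined for non-periodic $H$ by reparametrizing the flow so that it is stationary near $t=0$ and $t=1$, which does not change the spectrum.

The isotopies $\phi_H^t\phi_G^t$ and $(\phi_H^t)^{-1}$ have generators
$$H\#G(t,x)=H(t,x)+G\big(t,(\phi_H^t)^{-1}(x)\big),\qquad \bar H(t,x)=-H\big(t,\phi_H^t(x)\big).$$
In particular,
\begin{equation}\label{eq:difference}
\bar G\#H(t,x)=(H-G)\big(t,\phi_G^t(x)\big).
\end{equation}
We write $\|\cdot\|$ for the supremum norm on $[0,1]\times M$. The following standard facts are all that we use from Floer theory.

\begin{prop}[\cite{oh1,oh2,schwarz,usher}]\label{prop:properties}
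The invariant $c$ satisfies:
\begin{enumerate}
\item (Triangle inequality) $c(H\#G)\leq c(H)+c(G)$.
\item (Continuity) $|c(H)-c(G)|\leq\|H-G\|$.
\item (Spectrality) The set $\Spec(H)$ has measure zero. When $(M,\omega)$ is rational, it contains $c(H)$.
\item (Small functions) If $f\colon M\to\R$ is sufficiently $C^2$--small, then its flow has no non-constant closed orbit of period at most $1$, and $c(f)=\max f$. In particular $c(0)=0$.
\item (Invariance) $\gamma(H)=c(H)+c(\bar H)$ depends only on the conjugacy class of $\tilde\phi_H^1$ in $\Hamtilde(M,\omega)$.
\end{enumerate}
\end{prop}

In (4), the statement on orbits follows from \cite{yorke}. The value of $c(f)$ is the $C^2$--small case of \cite[Proposition 4.1]{usher}, where our $c(f)$ is written $\rho(-f;1)$.

It follows from (1), (4) and (5) that $\gamma\geq0$ and that
$$\gamma(\tilde\phi_H^1,\tilde\phi_G^1)=\gamma(\bar G\#H)$$
is a bi-invariant pseudo-distance. We abbreviate it to $\gamma(H,G)$. By \eqref{eq:difference} and continuity,
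\begin{equation}\label{eq:lipschitz}
\gamma(H,G)\leq 2\|H-G\| .
\end{equation}

\section{Proof of the key estimate}\label{sec:estimate}

\begin{proof}[Proof of Theorem \ref{theo:estimate}]
Fix $\beta\in C_c^\infty(V)$ with $\beta\geq0$ and $\max\beta=1$. Choose $\kappa(V)>0$ so that Proposition~\ref{prop:properties}(4) applies to $s\beta$ for all $s\in[0,\kappa(V)]$. Given $K$ as in the statement, take any $m$ with $\gamma(K)<m<\kappa(V)$ and put
$$A=C+[0,m]+\Omega\Z .$$
This is a closed subset of $\R$.

For $s\in[0,m]$, the flow of $K+s\beta$ is that of $K$ on $M\setminus V$ and that of $s\beta$ on $V$. Its closed orbits in $M\setminus V$ have the same actions as they have for $K$. Those in $V$ are constant, so their actions lie in $A$. By spectrality,
\begin{equation}\label{eq:spectrum}
c(K+s\beta)\in\Spec(K)\cup A\qquad\text{for all } s\in[0,m].
\end{equation}

Since $\phi_K^t$ is the identity on $V$, formula \eqref{eq:difference} gives $\bar K\#(K+m\beta)=m\beta$. Hence $m=c(m\beta)\leq c(\bar K)+c(K+m\beta)$, that is,
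$$c(K+m\beta)-c(K)\geq m-\gamma(K)>0 .$$
So the interval $J=[c(K),c(K+m\beta)]$ has positive length. By \eqref{eq:spectrum} and the intermediate value theorem, $J\setminus A\subset\Spec(K)$. The set $J\setminus A$ is thus open in $J$ and of measure zero, so it is empty. In particular $c(K)\in A$. Letting $m$ decrease to $\gamma(K)$ proves the theorem.
\end{proof}

\begin{remark}\label{rem:capacity}
Although we do not need it, the same proof recovers \cite[Theorem 7]{HLS}. The capacity $\chz(V)$ used there is the supremum of $\max f$ over non-negative $f\in C_c^\infty(V)$ with no non-constant closed orbit of period at most $1$. For such an $f$ one has $c(sf)=s\max f$ for $0\leq s\leq1$, by \cite[Proposition 4.1]{usher}. Taking $\beta=f/\max f$ shows that Theorem~\ref{theo:estimate} holds with $\kappa(V)=\chz(V)$. Thus, if $\gamma(K)<\chz(V)$, there is an integer $j$ such that $c(K)-C-j\Omega$ lies in $[0,\gamma(K)]$. So does $c(\bar K)+C+j\Omega$, because the two numbers add up to $\gamma(K)$.
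\end{remark}

\section{Uniqueness of the limit}\label{sec:uniqueness}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Fix $t_0\in I$ and distinct points $x_1,x_2\in U$. For $i=1,2$, set $a_i=H(t_0,x_i)$ and $a_i'=H'(t_0,x_i)$, and let
$$\Delta=(a_1-a_1')-(a_2-a_2').$$
It suffices to show that $|\Delta|\leq5\eps$ for every $\eps>0$.

By (ii), there are disjoint open neighborhoods $W_i\subset U$ of $x_i$ and $\tau_0>0$ such that $[t_0,t_0+\tau_0]\subset I$ and, for all large $k$,
\begin{equation}\label{eq:close}
|H_k-a_i|\leq\eps\quad\text{and}\quad|H_k'-a_i'|\leq\eps\qquad\text{on }[t_0,t_0+\tau_0]\times W_i .
\end{equation}
Choose smooth functions $\rho_i\colon M\to[0,1]$, supported in $W_i$ and equal to $1$ on non-empty open sets $V_i$. Then fix $\tau\in(0,\tau_0]$ so small that
\begin{equation}\label{eq:tau}
5\eps\tau<\min\{\kappa(V_1),\kappa(V_2)\}\qquad\text{and}\qquad\dist(\tau\Delta,\Omega\Z)=\tau|\Delta| .
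\end{equation}
The last condition can be met because $\Omega\Z$ is discrete.

\medskip
\noindent\textbf{Restricting to a short time.}
For $t\in[0,1]$, let
$$L(t,x)=\tau H_k(t_0+\tau t,x),\qquad L'(t,x)=\tau H_k'(t_0+\tau t,x).$$
Then $\tilde\phi_L^1=\tilde\phi_{H_k}^{t_0+\tau}(\tilde\phi_{H_k}^{t_0})^{-1}$, and likewise for $L'$. By bi-invariance,
$$\gamma(L,L')\leq\gamma(\tilde\phi_{H_k}^{t_0+\tau},\tilde\phi_{H_k'}^{t_0+\tau})+\gamma(\tilde\phi_{H_k}^{t_0},\tilde\phi_{H_k'}^{t_0}).$$
Using (i), we fix $k$ so large that \eqref{eq:close} holds and $\gamma(L,L')\leq\eps\tau$.

\medskip
\noindent\textbf{Making the Hamiltonians constant on $V_1$ and $V_2$.}
Put
$$F=L+\sum_{i=1}^2\rho_i\,(\tau a_i-L),\qquad F'=L'+\sum_{i=1}^2\rho_i\,(\tau a_i'-L'),\qquad K=\overline{F'}\#F .$$
By \eqref{eq:close}, both $\|F-L\|$ and $\|F'-L'\|$ are at most $\eps\tau$. So \eqref{eq:lipschitz} gives
\begin{equation}\label{eq:five}
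\gamma(K)=\gamma(F,F')\leq\gamma(F,L)+\gamma(L,L')+\gamma(L',F')\leq5\eps\tau .
\end{equation}
On $V_i$ we have $F=\tau a_i$ and $F'=\tau a_i'$. Hence $\phi_{F'}^t$ fixes $V_i$ pointwise, and $K=\tau(a_i-a_i')$ on $[0,1]\times V_i$ by \eqref{eq:difference}.

\medskip
\noindent\textbf{Conclusion.}
By \eqref{eq:tau} and \eqref{eq:five}, Theorem~\ref{theo:estimate} applies to $K$ on both $V_1$ and $V_2$:
$$c(K)-\tau(a_i-a_i')\in[0,5\eps\tau]+\Omega\Z,\qquad i=1,2 .$$
Subtracting, we get $\dist(\tau\Delta,\Omega\Z)\leq5\eps\tau$. By \eqref{eq:tau}, this says that $|\Delta|\leq5\eps$.
\end{proof}

\begin{remark}\label{rem:global}
When $U=M$, one can do without both Theorem~\ref{theo:estimate} and rationality, by using the local flatness of $\gamma$ (compare \cite{BP} for Hofer's metric). Choose smooth functions $g,g'$ on $M$ within $\eps/2$ of $H_{t_0}$ and $H'_{t_0}$. For $\tau$ small and then $k$ large, the argument for \eqref{eq:five} applies with $F=\tau g$ and $F'=\tau g'$, and gives $\gamma(K)\leq5\eps\tau$. For $\tau$ small, $K=\tau(g-g')\circ\phi_{g'}^{\tau t}$ is within $\eps\tau$ of $\tau(g-g')$. By Proposition~\ref{prop:properties}(4) and \eqref{eq:lipschitz},
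$$\tau\osc(g-g')=\gamma\big(\tau(g-g')\big)\leq7\eps\tau ,$$
where $\osc=\max-\min$. Hence $\osc(H_{t_0}-H'_{t_0})\leq9\eps$ for every $\eps>0$, and the case $U=M$ of Theorem~\ref{theo:main} holds on every closed symplectic manifold.
\end{remark}

\end{document}
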